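\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\sloppy

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\proof}{\emph{Proof.}\ \ }
\newcommand{\qed}{~~$\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{{\bf The multi-dimensional Euclidean domain:\\ $d+1$ rankings are enough to recover the geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voters in $\R^d$ with $d\ge2$ rank alternatives by distance.
We show that the rankings of just $d+1$ affinely independent voters determine the positions of the voters and the alternatives up to similarity, in the limit where the alternatives fill an open set, however small.
No smaller electorate has this property.
For $m$ random alternatives, the worst representation of the rankings has average error $\Theta(1/m)$ away from the boundary, in every dimension.
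As a consequence, $d$-dimensional Euclidean profiles have no characterization in monadic second-order logic, even for $d+1$ voters.
\end{abstract}

\section{Introduction}
Euclidean preferences are the standard way of giving geometric meaning to rankings in economics, political science, and psychology.
Voters and alternatives are points in $\R^d$, and every voter ranks the alternatives by increasing distance.
Since only the rankings are observed, the model raises two basic questions.
\begin{itemize}
\item \emph{Existence:} which preference profiles have a Euclidean representation?
\item \emph{Uniqueness:} to what extent does a profile determine its representation?
\end{itemize}
The model originates with Hotelling~\cite{Ho}.
Coombs~\cite{Co} introduced it into psychology under the name `unfolding', with the aim of extracting metric information from ordinal data, and Bennett \& Hays~\cite{BeHa} extended his approach to higher dimensions.

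\paragraph{Obstructions.}
Single-peaked and single-crossing profiles are described by finite lists of forbidden subprofiles, or obstructions (Ballester \& Haeringer~\cite{BaHa}; Bredereck, Chen \& Woeginger~\cite{BCW}).
Chen, Pruhs \& Woeginger~\cite{CPW} prove that one-dimensional Euclidean profiles have no such list, and conjecture the same for every $d\ge2$.
Peters~\cite{Pe} confirms the conjecture, and shows that recognition for $d\ge2$ is complete for the existential theory of the reals.
These arguments use unboundedly many voters.
At the other extreme, every profile with at most $d$ voters is $d$-dimensional Euclidean (Bogomolnaia \& Laslier~\cite{BoLa}).
Bulteau \& Chen~\cite{BuCh} ask for a characterization in the first planar case beyond this, the case of three voters.

\paragraph{Uniqueness.}
Shepard~\cite{Sh} argues that comparisons between all distances in a large point set determine the set up to similarity.
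Kleindessner \& von Luxburg~\cite{KlLu} prove this, and Arias-Castro~\cite{Ar} obtains error bounds.
Unfolding data are much poorer: distances between two alternatives never occur, and distances from different voters are never compared.
Numerical methods for unfolding are known to produce degenerate configurations (Busing, Groenen \& Heiser~\cite{BGH}).
The work closest to ours is by Arias-Castro, Berenfeld \& Kane~\cite{ABK}, who establish uniqueness for unfolding in a limit where \emph{both} the voters and the alternatives fill a continuum.
Coda \& Arias-Castro~\cite{CoAr} study the same limit on spheres.

\paragraph{Scope and contribution of this paper.}
We settle the uniqueness question for a \emph{fixed finite electorate} in every dimension $d\ge2$.
As the alternatives fill an open set, all representations converge to the true configuration, up to similarity, if and only if the voters do not lie in a hyperplane.
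The open set may be tiny and far away from the voters, and we impose no boundedness or non-degeneracy assumption on the representations.
Thus $d$ voters can have arbitrary rankings, whereas $d+1$ voters already reveal the entire geometry.

We also determine the speed of convergence.
For $m$ random alternatives the average error has exact order $1/m$.
The exponent does not depend on the dimension, and the error is far below the typical distance $m^{-1/d}$ between neighboring alternatives.

Finally, uniqueness has consequences for existence.
Planar graphs and interval graphs need infinitely many obstructions, but these obstructions follow simple patterns, and \cite{CPW} proposes interval graphs as a model for understanding the one-dimensional domain.
For $d\ge2$ we exclude every description that is expressible in monadic second-order logic, as those two classical ones are, and we do so already for $d+1$ voters.

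\paragraph{Organization of the paper.}
Section~\ref{sec:defi} fixes the notation.
Section~\ref{sec:main} states the three main theorems and derives the third from the first.
Sections~\ref{sec:tech} and~\ref{sec:equations} develop the tools, Section~\ref{sec:unique} proves uniqueness, and Section~\ref{sec:rate} proves the error bounds.
Section~\ref{sec:conclusion} lists open problems.

\section{Definitions, notations, and examples}
\label{sec:defi}

\subsection{Euclidean profiles}
A \emph{profile} consists of $n$ strict linear orders, one per voter, on a finite set of alternatives.
A \emph{representation} in $\R^d$ assigns a point $\hat v_i$ to each voter $i$ and a point $\hat x$ to each alternative $x$, such that $i$ prefers $x$ to $y$ exactly if $|\hat x-\hat v_i|<|\hat y-\hat v_i|$.
A profile with such a representation is \emph{$d$-dimensional Euclidean}.

Let $V=(v_1,\ldots,v_n)$ be points in $\R^d$, and let $A\subset\R^d$ be finite.
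We always assume that no $v_i$ is equidistant from two points of $A$.
Ranking by distance then defines a profile $P(V,A)$, whose representations we consider in the same space $\R^d$.
A \emph{similarity} is an isometry followed by a scaling; it maps representations to representations.
The set $A$ is \emph{$\delta$-dense} in an open set $U$, if it meets every open ball of radius $\delta$ inside $U$.

\begin{example}
\label{ex:flat}
Suppose that all voters lie in the hyperplane $h=0$ of $\R^d=\{(y,h)\}$.
Moving every alternative $(y,h)$ to $(y,\sqrt{h^2+1})$ adds $1$ to all its squared distances from the voters, and hence preserves the profile.
This map is not a similarity on any open set.
\end{example}

\begin{example}
\label{ex:line}
Let $d=1$, and place any number of voters at integers.
The map $x\mapsto x+\frac14\sin(\pi x)$ is increasing and commutes with the reflection in every integer.
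Hence it preserves the profile.
\end{example}

\subsection{The simplex of voters}
Let $n=d+1\ge3$, and let $v_1,\ldots,v_n$ be affinely independent.
Put $r_i(x)=|x-v_i|^2$ and $r=(r_1,\ldots,r_n)$.
The barycentric coordinates $\lambda_i(x)$ are defined by $\sum\lambda_i(x)=1$ and $\sum\lambda_i(x)v_i=x$.
The hyperplane $H_i=\{\lambda_i=0\}$ contains all voters except $v_i$, and $\sigma_i$ denotes the reflection in $H_i$.
A point is \emph{regular} if it lies on no $H_i$, and then its \emph{type} is the sign vector of $\lambda(x)$.
We say that $x$ \emph{sees the pattern} $p\in\{\pm1\}^n$ at $y$, if $p_i(r_i(y)-r_i(x))>0$ for all $i$.

\begin{proposition}
\label{pr:basic}
(a) The linear dependencies among the vectors $x-v_i$ are the multiples of $\lambda(x)$.
All points $x,y$ satisfy
\begin{equation}
\label{eq:id}
\sum_i\lambda_i(x)\,\bigl(r_i(y)-r_i(x)\bigr)~=~|y-x|^2.
\end{equation}
(b) Off $H_i$, the $d$ functions $r_j$ with $j\ne i$ are analytic local coordinates.
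Their value vectors form a convex set, and each such vector is attained exactly once on each closed side of $H_i$.
On the side where $\pm\lambda_i\ge0$, the function $\pm r_i$ is a convex function of this vector.

\smallskip\noindent
(c) A point $x$ sees no pattern $p$ with $p_i\lambda_i(x)\le0$ for all $i$.
A point of type $s$ sees every pattern other than $\pm s$ at arbitrarily close points.
\end{proposition}
\proof
(a) The vectors $x-v_i$ span $\R^d$, and $r_i(y)-r_i(x)=|y-x|^2+2(y-x)\cdot(x-v_i)$.

(b) The first claim follows from (a).
Describe $x$ by its projection $y$ onto $H_i$ and its signed height $h$, where $v_i$ has height $a>0$.
The differences of the $r_j$ with $j\ne i$ are affine coordinates for $y$.
Furthermore $h^2=r_j-|y-v_j|^2$, and $r_i-r_j+2ah$ is an affine function of $y$.
As the square root of a non-negative concave function is concave, the other claims follow.

(c) The first claim follows from \eqref{eq:id}.
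For the second, the derivative of $r$ at $x$ has image $\lambda(x)^\perp$, which meets all open orthants except those with signs $\pm s$.
\qed

\medskip
Since $\sum\nabla\lambda_i=0$ and $\sum(x\cdot v_i)\nabla\lambda_i=x$, there is an affine map $\pi_V:\R^n\to\R^d$ with linear part $y\mapsto-\frac12\sum y_i\nabla\lambda_i$ and with $\pi_V(r(x))=x$.
Hence $r(\R^d)$ is a paraboloid, the zero set of
\[ Q_V(y)~=~|\pi_V(y)-v_1|^2-y_1. \]
The quadratic part $\frac14|\sum y_i\nabla\lambda_i|^2$ of $Q_V$ is positive semidefinite.
Its kernel is spanned by $\mathbf 1=(1,\ldots,1)$, and $Q_V(y+t\mathbf 1)=Q_V(y)-t$.

\section{Statement of the main results}
\label{sec:main}
In the first two theorems we fix $d\ge2$, a finite electorate $V$ that affinely spans $\R^d$, an open set $U\subseteq\R^d$, and a compact set $K\subset U$ with non-empty interior.

\begin{theorem}
\label{th:unique}
For every $\eps>0$ there is a $\delta>0$ with the following property.
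If $A$ is $\delta$-dense in $U$, then for every representation of $P(V,A)$ there is a similarity $\psi$ with $|\psi(\hat v_i)-v_i|<\eps$ for all voters and $|\psi(\hat x)-x|<\eps$ for all $x\in A\cap K$.
\end{theorem}

By Examples~\ref{ex:flat} and~\ref{ex:line}, the spanning condition is necessary and the condition $d\ge2$ cannot be dropped.
For the quantitative version, we measure a representation and a similarity $\psi$ by
\[ \mathrm{err}(\psi)~=~\max_i|\psi(\hat v_i)-v_i|~+~\frac1{|A|}\sum_{x\in A\cap K}|\psi(\hat x)-x|. \]

\begin{theorem}
\label{th:rate}
Let $\mu$ be a distribution on $\R^d$ whose density is bounded, and bounded away from zero on $U$.
Let $A$ consist of $m$ independent samples from $\mu$.
There are constants $c,C>0$ such that the following holds with probability tending to $1$ as $m\to\infty$.
\begin{itemize}
\item[(a)] Every representation of $P(V,A)$ admits a similarity $\psi$ with $\mathrm{err}(\psi)\le C/m$ and with $|\psi(\hat x)-x|\le e^{C\sqrt{\log m}}/m$ for all $x\in A\cap K$.
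\item[(b)] Some representation of $P(V,A)$ has $\mathrm{err}(\psi)\ge c/m$ for every similarity $\psi$.
\end{itemize}
\end{theorem}

It suffices to prove Theorems~\ref{th:unique} and~\ref{th:rate}(a) for $n=d+1$.
Indeed, every voter belongs to an affinely independent set of $d+1$ voters.
Let $\psi_1$ and $\psi_2$ be the similarities obtained for two such sets.
Near each vertex of a fixed simplex in the interior of $K$, there is an alternative whose errors under both $\psi_1$ and $\psi_2$ are below $\eps$, respectively $O(1/m)$.
Hence $\psi_1\psi_2^{-1}$ is within $O(\eps)$, respectively $O(1/m)$, of the identity on bounded sets, and $\psi_1$ serves for all voters.

Here is the plan for Theorem~\ref{th:unique}.
A representation replaces the true squared distances $r_i$ by increasing functions $g_i(r_i)$, and these values lie on another paraboloid.
An inequality for four points (Lemma~\ref{le:rectangle}) prevents the normalized functions $g_i$ from degenerating.
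Their limits solve a functional equation on a small ball.
We continue the solution analytically to all of $\R^d$, where the reflections $\sigma_i$ force it to be trivial.

For the third theorem, we view an $n$-voter profile as a set with $n$ binary relations.
A \emph{monadic second-order} sentence may quantify over alternatives and over sets of alternatives.
Avoiding a finite list of obstructions is a very special case.

\begin{theorem}
\label{th:logic}
Let $d\ge2$ and $n\ge d+1$.
No monadic second-order sentence characterizes the $d$-dimensional Euclidean profiles among the profiles with $n$ voters.
\end{theorem}
\proof
For profiles $P$ and $R$ on disjoint sets of alternatives, let $P\oplus R$ be the profile in which each voter appends the ranking from $R$ to the ranking from $P$.
Call two profiles $k$-equivalent if they satisfy the same sentences of quantifier rank at most $k$.
There are finitely many equivalence classes, and the class of $P\oplus R$ is determined by the classes of $P$ and $R$.
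This is the Feferman--Vaught theorem for monadic second-order logic; see Makowsky~\cite{Ma}.
We use it in the way that Mayhew, Newman \& Whittle~\cite{MNW} do for matroids.

Suppose that a sentence of rank $k$ characterizes the domain, and let $N$ exceed the number of classes.
Choose $N$ pairwise non-similar spanning electorates $V_1,\ldots,V_N$ of size $n$.
Choose balls $B_1,B_2$ such that all these voters are closer to every point of $B_1$ than to any point of $B_2$.
For $\delta$-dense sets $A_1\subset B_1$ and $A_2\subset B_2$, put $P_a=P(V_a,A_1)$ and $R_a=P(V_a,A_2)$.
Every $P_a\oplus R_a$ is Euclidean.
By Theorem~\ref{th:unique}, the voters in a representation of $P_a\oplus R_b$ are close to $V_a$ up to similarity, and also close to $V_b$ up to similarity.
For small $\delta$ this forces $a=b$.
But $P_a$ and $P_b$ are $k$-equivalent for some $a\ne b$, and then the sentence cannot distinguish $P_a\oplus R_b$ from $P_b\oplus R_b$.
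\qed

\section{Four technical lemmas}
\label{sec:tech}
From now on $n=d+1\ge3$, and the voters are affinely independent.
It is essential that the constant in the first lemma does not depend on the shape of their simplex.

\begin{lemma}
\label{le:rectangle}
Let $i,j,k$ be distinct voters, and let $z_{00},z_{10},z_{01},z_{11}$ be regular points of the same type.
Suppose that $r_j(z_{ab})$ depends only on $a$, that $r_k(z_{ab})$ depends only on $b$, and that $r_l(z_{ab})$ is constant for every $l\notin\{i,j,k\}$.
If $r_i(z_{10})$ and $r_i(z_{01})$ are within $\Delta$ of $r_i(z_{00})$, then $r_i(z_{11})$ is within $132\Delta$ of $r_i(z_{00})$.
\end{lemma}
\proof
Scale so that $\lambda_i$ is the signed distance from $H_i$.
Put $h=|\lambda_i(z_{00})|$, and assume by symmetry that $D:=|z_{10}-z_{00}|\ge|z_{01}-z_{00}|$.
With $\Delta_l=r_l(z_{10})-r_l(z_{00})$, identity \eqref{eq:id} gives
\[ \lambda_i(z_{00})\Delta_i+\lambda_j(z_{00})\Delta_j=D^2,\qquad
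   \lambda_i(z_{10})\Delta_i+\lambda_j(z_{10})\Delta_j=-D^2. \]
The two terms with $\Delta_j$ have the same sign, so that one of the equations yields $D^2\le(h+D)\Delta$.

Put $z=z_{10}+z_{01}-z_{00}$ and $e=(z_{10}-z_{00})\cdot(z_{01}-z_{00})$; note that $|e|\le D^2$.
For every $l$ we have $r_l(z)=r_l(z_{10})+r_l(z_{01})-r_l(z_{00})+2e$, and for $l\ne i$ this equals $r_l(z_{11})+2e$.
Hence $z$ and $z_{11}$ have the same projection onto $H_i$, and $\lambda_i(z)^2=\lambda_i(z_{11})^2+2e$.
As $r_i-r_j+2\lambda_i$ depends only on the projection, we get
\[ |r_i(z_{11})-r_i(z_{00})|~\le~2\Delta+2|\lambda_i(z_{11})-\lambda_i(z)|. \]
If $h\le4D$, then $D\le5\Delta$, $|\lambda_i(z)|\le6D$, and $|\lambda_i(z_{11})|\le7D$, which proves the claim.
If $h>4D$, then $\lambda_i(z)$ has the sign of $\lambda_i(z_{11})$ and absolute value at least $h/2$.
In this case $|\lambda_i(z_{11})-\lambda_i(z)|\le4D^2/h\le5\Delta$.
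\qed

\medskip
Let $\Gamma$ be the group generated by $\sigma_1,\ldots,\sigma_n$.
For $\gamma\in\Gamma$ and $v\in\R^d$, the points $\gamma v$ and $\gamma^{-1}v$ are equidistant from $v$.
If they are distinct, their bisector therefore passes through $v$.

\begin{lemma}
\label{le:bisectors}
For every $v$, these bisectors are dense among the hyperplanes through $v$.
\end{lemma}
\proof
Let $T$ be the set of all limits of $\gamma_k(0)/k$, taken over sequences $\gamma_k\in\Gamma$ whose linear parts tend to the identity.
Composing, inverting, and reindexing by $k\mapsto\lceil ck\rceil$ show that $T$ is a linear subspace.
Conjugating shows that $T$ is invariant under the linear part of each $\sigma_i$.

The isometry $\gamma=\sigma_n\cdots\sigma_1$ has no fixed point.
Indeed, when the reflections are applied one after another, $r_i$ can change only in step $i$, and it does change if that step moves the point.
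A fixed point would thus lie on all $H_i$, which is impossible.
Hence $\gamma^k(0)=k\tau+O(1)$ for some $\tau\ne0$.
The powers of the linear part $L$ of $\gamma$ form a totally bounded set, so there are $0\le j_k\le\sqrt k$ with $L^k-L^{j_k}\to0$.
The sequence $\gamma^{k-j_k}$ shows that $\tau\in T$.

By invariance, each $\nabla\lambda_i$ lies in $T$ or in $T^\perp$.
These vectors sum to zero, and so those in $T$ sum to zero.
As any $d$ of them form a basis and $T\ne\{0\}$, we conclude $T=\R^d$.
Finally, a sequence with limit $t$ satisfies $(\gamma_kv-\gamma_k^{-1}v)/k\to2t$.
\qed

\medskip
For functions $g_1,\ldots,g_n$ of one variable, we write $g(r(x))$ for the vector with entries $g_i(r_i(x))$.
The next lemma is an instance of a well-known regularity principle from web geometry; compare Dufour \& Jean~\cite{DuJe}.

\begin{lemma}
\label{le:analytic}
Let the $g_i$ be continuous, and let $g_1$ be differentiable on a dense set.
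Suppose that $E(x,g(r(x)))=0$ near a regular point $x_0$, where $E(x,y)$ is analytic and all $\partial E/\partial y_i$ are non-zero at $(x_0,g(r(x_0)))$.
Then each $g_i$ is analytic near $r_i(x_0)$.
\end{lemma}
\proof
In the coordinates $t_j=r_j$ with $j\le d$ we have $r_n=f(t)$, where $f_{t_j}=-\lambda_j/\lambda_n\ne0$.
The implicit function theorem turns the equation into
\[ g_n(f(t))~=~F(t,g_1(t_1),\ldots,g_d(t_d)), \]
where $F(t,y)$ is analytic and $F_{y_j}\ne0$.
By adjusting $t_2$, every value near $r_n(x_0)$ can be written as $f(t)$ with $g_1$ differentiable at $t_1$.
Varying $t_1$ shows that $g_n$ is differentiable at this value.
Solving the equation for $g_j(t_j)$ then shows that every $g_j$ is differentiable near $r_j(x_0)$.
We differentiate with respect to $t_1$ and $t_2$, and eliminate $g_n'$:
\[ f_{t_2}\cdot\bigl(F_{t_1}+F_{y_1}g_1'(t_1)\bigr)~=~f_{t_1}\cdot\bigl(F_{t_2}+F_{y_2}g_2'(t_2)\bigr). \]
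For fixed $t_2,\ldots,t_d$ this expresses $g_1'(t_1)$ as an analytic function of $t_1$ and $g_1(t_1)$.
Hence $g_1$ is analytic, and then so are $g_n$ and the other $g_j$.
\qed

\begin{lemma}
\label{le:wall}
Let $I_1,\ldots,I_n\subseteq(0,\infty)$ be open intervals, not all equal to $(0,\infty)$.
Let $W$ be a connected component of $\{x: r_j(x)\in I_j\mbox{ for all }j\}$.
Then there are a voter $i$, an endpoint $c\in(0,\infty)$ of $I_i$, and an open set $N$ meeting the sphere $\{r_i=c\}$, such that $r_j(N)\subseteq I_j$ for $j\ne i$ and $\{x\in N:r_i(x)\in I_i\}\subseteq W$.
\end{lemma}
\proof
Each endpoint in $(0,\infty)$ of an interval $I_j$ defines a sphere around $v_j$.
Let $Z$ consist of the voters and the pairwise intersections of these spheres.
As $Z$ has codimension at least two, its complement is connected.
The set $W$ is not dense in $\R^d$, and so it has a boundary point outside $Z$.
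This point lies on exactly one of the spheres, say on $\{r_i=c\}$.
Take for $N$ a small neighborhood whose part on either side of this sphere is connected.
\qed

\section{Two functional equations}
\label{sec:equations}
An \emph{infinitesimal similarity} is a vector field $Y(x)=cx+\Omega x+b$ with $c\in\R$, $b\in\R^d$, and a skew-symmetric matrix $\Omega$.
The first equation describes deformations that preserve all rankings to first order; the vector $b_i$ is the velocity of voter $i$.

\begin{lemma}
\label{le:linear}
Suppose that smooth functions $u_i$ and vectors $b_i\in\R^d$ satisfy
\begin{equation}
\label{eq:linear}
\sum_i\lambda_i(x)\,\bigl(u_i(r_i(x))+2(x-v_i)\cdot b_i\bigr)~=~0
\end{equation}
near a regular point $x_0$.
Then some infinitesimal similarity $Y$ has $Y(v_i)=b_i$ for all $i$.
If all $b_i$ vanish, then each $u_i$ vanishes near $r_i(x_0)$.
\end{lemma}
\proof
By Lemma~\ref{le:analytic}, $u_i$ is analytic near $r_i(x_0)$.
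Continue it analytically to a maximal interval $I_i\subseteq(0,\infty)$.
Equation \eqref{eq:linear} persists on the component $W$ that contains $x_0$.
If some interval differs from $(0,\infty)$, take $i,c,N$ from Lemma~\ref{le:wall}.
Near a point of $N\cap\{r_i=c\}$ off $H_i$, we can solve \eqref{eq:linear} for $u_i(r_i(x))$.
This continues $u_i$ beyond $c$, a contradiction.
Hence \eqref{eq:linear} holds on $\R^d\setminus V$.
Solving it near $v_i$, where $\lambda_i\ne0$, shows that $u_i\circ r_i$ extends analytically to all of $\R^d$.

By Proposition~\ref{pr:basic}(a), there is now a unique vector field $X$ on $\R^d$ with
\begin{equation}
\label{eq:field}
2(x-v_i)\cdot(X(x)-b_i)~=~u_i(r_i(x))\qquad\mbox{for all $i$,}
\end{equation}
and $X$ is analytic.
The right hand side of equation $k$ depends only on $|x-v_k|$.
Its Taylor expansion at $v_k$ therefore gives $X(v_k)=b_k$ and $DX(v_k)=c_kI+\Omega_k$, with $\Omega_k$ skew-symmetric.
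Differentiating equation $j\ne k$ at $v_k$ shows that $b_k-b_j-\Omega_k(v_k-v_j)$ is parallel to $v_k-v_j$.
So under the motion $v_i+\eps b_i$, all angles between edges at $v_k$ have derivative zero at $\eps=0$.
By the law of sines, all edge lengths have the same logarithmic derivative $c$.
The linear part $L$ of the affine map $Y$ with $Y(v_i)=b_i$ thus satisfies $e\cdot Le=c|e|^2$ for every edge $e$ of the simplex.
Hence its symmetric part is $cI$, as claimed.

Now let all $b_i$ vanish.
Off $H_i$, the equations \eqref{eq:field} with index $j\ne i$ determine $X$, and they are invariant under $\sigma_i$.
Hence the vector field $X$ is invariant under $\Gamma$, and
$2(x-\gamma v_i)\cdot X(x)=u_i(|x-\gamma v_i|^2)$ for all $\gamma\in\Gamma$.
It follows that $X$ is tangent to the bisector of $\gamma v_i$ and $\gamma^{-1}v_i$.
By Lemma~\ref{le:bisectors} and continuity, $X(x)$ is parallel to $x-v_i$ for every $i$.
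As $d\ge2$, this gives $X=0$ and $u_i=0$.
\qed

\medskip
The second equation describes limits of representations.
Call a polynomial on $\R^n$ \emph{admissible}, if it is non-zero, has degree at most two, and its quadratic part is positive semidefinite and singular (possibly zero).

\begin{lemma}
\label{le:nonlinear}
Let $Q$ be admissible, and let the $g_i$ be continuous and strictly increasing.
Suppose that $Q(g(r(x)))=0$ on a ball of regular points.
Then this ball contains a ball $B$ such that each $g_i$ is affine on $r_i(B)$.
\end{lemma}
\proof
Write $y(x)=g(r(x))$ and $Q_i=\partial Q/\partial y_i$.
We shrink the ball whenever convenient.

\medskip\noindent
\emph{Step 1: Analyticity.}
Any $d$ entries of $y(x)$ define a local homeomorphism.
So a non-zero polynomial that vanishes at $y(x)$ for all $x$ in a ball involves all $n$ variables.
If some polynomial of degree one does so, we take it as our $Q$.
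Otherwise no $Q_i(y(x))$ vanishes on a ball.
In both cases we may assume $Q_i(y(x))\ne0$ for all $i$.
Monotone functions are differentiable almost everywhere, so the $g_i$ are analytic by Lemma~\ref{le:analytic}, and we may assume $g_i'>0$.
Differentiation and Proposition~\ref{pr:basic}(a) give a function $\alpha$ with
\begin{equation}
\label{eq:normal}
Q_i(y(x))\;g_i'(r_i(x))~=~\alpha(x)\,\lambda_i(x)\qquad\mbox{for all $i$.}
\end{equation}

\noindent
\emph{Step 2: The shape of $Q$.}
Suppose that smooth functions $\xi_i$ satisfy $\sum\xi_i(y_i)Q_i(y)=0$ at the points $y=y(x)$.
By \eqref{eq:normal}, the functions $u_i=(\xi_i\circ g_i)/g_i'$ solve \eqref{eq:linear} with $b_i=0$.
Hence all $\xi_i$ vanish by Lemma~\ref{le:linear}.

We first apply this to constant $\xi$.
The derivative of $Q$ along a vector in the kernel of the quadratic part is a constant, and this constant vanishes only for the zero vector.
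So the kernel is spanned by a single vector $\kappa$, and $\sum\kappa_iQ_i$ is a non-zero constant.
In suitable affine coordinates $(z,\zeta)\in\R^d\times\R$ we thus have $Q=|z|^2-\zeta$.
This paraboloid contains no line, and no two of its points have parallel normals.

Next, no $Q_i$ is a function of $y_i$ alone.
Suppose otherwise.
If $\kappa_j\ne0$ for some $j\ne i$, we use that $\sum_{j\ne i}\kappa_jQ_j$ is also a function of $y_i$ alone.
We may then take $\xi_j=\kappa_j$ for $j\ne i$ and solve for $\xi_i$, a contradiction.
If $\kappa_j=0$ for all $j\ne i$, then after a translation $Q$ is a multiple of $y_i$ plus a quadratic form in the other variables.
Now $\xi_i=2y_i$ and $\xi_j=y_j$ give a contradiction.
By semidefiniteness it follows that $y_i^2$ has a positive coefficient in $Q$.

\medskip\noindent
\emph{Step 3: Continuation.}
Continue each $g_i$ analytically to a maximal interval $I_i\subseteq(0,\infty)$.
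Suppose that some interval differs from $(0,\infty)$.
Take $i,c,N$ from Lemma~\ref{le:wall} for the component $W$ that contains our ball, and put $\Sigma=N\cap\{r_i=c\}$.
On $N\cap W$, the value $g_i(r_i(x))$ solves a monic quadratic equation whose coefficients are analytic on $N$.
If the discriminant is positive somewhere on $\Sigma$, then the quadratic formula continues $g_i$ beyond $c$.
So the discriminant vanishes on $\Sigma$.
Then $g_i$ has a finite limit $c^*$ at $c$, and $y$ maps $\Sigma$ into $\{y_i=c^*,\ Q_i=0\}$.
By Step~2 this is an affine space of dimension $d-1\ge1$.
The map $y$ has rank $d-1$ on a dense part of $\Sigma$, since the $g_j'$ with $j\ne i$ have only isolated zeros.
Hence $Q$ vanishes on the entire affine space, although the paraboloid contains no line.
This proves $I_i=(0,\infty)$ for all $i$.

Furthermore $g_i'>0$ on $(0,\infty)$.
Indeed, if $g_i'(c)=0$, then \eqref{eq:normal} gives $Q_j(y(x))=0$ for all $j\ne i$ on an open piece of the sphere $\{r_i=c\}$.
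All these points $y(x)$ have parallel normals and so coincide, which contradicts the same rank argument.

\medskip\noindent
\emph{Step 4: The voters.}
Near $v_k$, the functions $y_j(x)$ with $j\ne k$ are local coordinates.
The discriminant of $Q$ with respect to $y_k$ is a non-zero polynomial in these variables.
It is concave, being a negative multiple of $\min_{y_k}Q$.
As it is non-negative around the point that corresponds to $v_k$, it is positive at that point.
Punctured balls are connected, and so $y_k(x)$ extends analytically to $v_k$.

Let $\varphi:\R^d\to\R^d$ be the $z$-coordinate of $y(x)$.
On the paraboloid, $y_k$ is a non-constant function $R_k(z)$ of the form $a_k|z|^2$ plus an affine function.
We have $R_j\circ\varphi=g_j\circ r_j$ for all $j$.
The equations with $j\ne k$ show that $D\varphi(v_k)$ is invertible, and then equation $k$ shows that $w_k=\varphi(v_k)$ is a critical point of $R_k$.
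So $R_k(z)=a_k|z-w_k|^2+\mbox{const}$, where $a_k>0$ because $g_k$ is increasing.
After increasing affine changes of the $g_i$, we obtain
\begin{equation}
\label{eq:phi}
|\varphi(x)-w_i|^2~=~g_i(|x-v_i|^2)\qquad\mbox{for all $x$ and $i$.}
\end{equation}
By equation $k$, the derivative $D\varphi(v_k)$ stretches all directions equally.
By equation $j\ne k$, its transpose maps $w_k-w_j$ to a positive multiple of $v_k-v_j$.
Hence the two simplices have the same angles between edges, and are similar.
After composing $\varphi$ with a similarity and rescaling the $g_i$, we have $w_i=v_i$.

\medskip\noindent
\emph{Step 5: The alternatives.}
For $x\notin H_i$, the points $\varphi(x)$ and $\varphi(\sigma_ix)$ have the same distance from each $v_j$ with $j\ne i$, and different distances from $v_i$.
Hence $\varphi\sigma_i=\sigma_i\varphi$, and \eqref{eq:phi} yields $|\varphi(x)-\gamma v_i|^2=g_i(|x-\gamma v_i|^2)$ for all $\gamma\in\Gamma$.
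So $\varphi$ maps the bisector of $\gamma v_i$ and $\gamma^{-1}v_i$ into itself.
By Lemma~\ref{le:bisectors} and continuity, the same holds for every hyperplane, and hence for every line, through a voter.
Every point is the intersection of two such lines.
Therefore $\varphi$ is the identity, and the $g_i$ are affine.
\qed

\section{The representations converge}
\label{sec:unique}
In this section we prove Theorem~\ref{th:unique}.
Let $A_m$ be $\delta_m$-dense in $U$ with $\delta_m\to0$.
Consider any representation of $P(V,A_m)$, with voters $V^m$ and with alternative $x$ placed at $x^m$.
We must find similarities under which all errors tend to zero.

For large $m$ the voters have different rankings, so that $V^m$ has positive diameter.
After a perturbation by less than $1/m$ times this diameter, we may assume that $V^m$ is affinely independent and that all $x^m$ are regular for $V^m$.
Let $r_i^m$ and $\lambda_i^m$ refer to $V^m$.
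Linear interpolation and extrapolation give increasing bijections $g_i^m:\R\to\R$ with
\[ g_i^m(r_i(x))~=~r_i^m(x^m)\qquad\mbox{for all $x\in A_m$.} \]

\begin{lemma}
\label{le:local}
For every ball $B\subseteq U$ and every subsequence, there are a ball $B'\subseteq B$ and a further subsequence with the following property.
After applying suitable similarities to the representations, $V^m\to V$ and $g_i^m(t)\to t$ for all $i$ and all $t\in r_i(B')$.
\end{lemma}

The proof takes the next three subsections.

\subsection{Auxiliary points}
Shrink $B$ so that all its points are regular, say of type $s$.
Divide the alternatives $x\in A_m\cap B$ into classes according to the type of $x^m$.
Along a subsequence, every class is empty or converges in the Hausdorff metric.
The finitely many closed limit sets cover $B$, and so one of them contains a ball.
After shrinking $B$ again, there thus is a type $s^*$ such that every point of the open ball $B$ is a limit of alternatives whose images have type $s^*$.

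For $z\in\R^d$ put $t_i^m(z)=(g_i^m)^{-1}(r_i^m(z))$, so that $t_i^m(x^m)=r_i(x)$.

\begin{lemma}
\label{le:aux}
Let $x\in B$, let $i$ be a voter, and let numbers $\tau_j^m\to r_j(x)$ be given for $j\ne i$.
For large $m$ there are points $z_m$ of type $s^*$ with $t_j^m(z_m)=\tau_j^m$ for $j\ne i$ and with $t_i^m(z_m)\to r_i(x)$.
\end{lemma}
\proof
Choose $2^d$ points close to $x$, one in each open orthant around $x$ in the coordinates $r_j$ with $j\ne i$.
Approximate them by alternatives with images of type $s^*$, and call these images \emph{corners}.
In the coordinates $r_j^m$ with $j\ne i$, every open orthant around the vector $(g_j^m(\tau_j^m))_{j\ne i}$ eventually contains a corner.
So this vector lies in the convex hull of the corners.
By Proposition~\ref{pr:basic}(b), it is attained at a unique point $z_m$ with $s_i^*\lambda_i^m(z_m)\ge0$, and $s_i^*r_i^m(z_m)\le s_i^*r_i^m(y)$ for some corner $y$.
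On the other hand, there is a corner $y$ with $s_j^*(r_j^m(z_m)-r_j^m(y))<0$ for all $j\ne i$.
For this corner, \eqref{eq:id} gives $s_i^*r_i^m(z_m)\ge s_i^*r_i^m(y)$.
As the $2^d$ points can be chosen arbitrarily close to $x$, we get $t_i^m(z_m)\to r_i(x)$.

By Proposition~\ref{pr:basic}(c) for $V$, the point $z_m$ eventually sees all patterns other than $\pm s$ at images of alternatives.
By the same statement for $V^m$, it has type $s$ or $-s$; note that a vanishing $\lambda^m_j(z_m)$ would exclude two patterns that differ in a single entry.
This argument also applies to the images of alternatives that tend to $x$, so that $s^*=\pm s$.
The sign in position $i$ now shows that $z_m$ has type $s^*$.
\qed

\subsection{The limit functions}
Fix $x_0\in B$ and distinct voters $i,j,k$, and use the $r_l$ with $l\ne i$ as coordinates near $x_0$.
Let $t$ be close to $r_i(x_0)$, and let $h\ne0$ be small and of either sign.
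Choose $x_{00}$ near $x_0$ with $r_i(x_{00})=t$.
Changing only coordinate $j$, respectively only coordinate $k$, we reach points $x_{10}$ and $x_{01}$ with $r_i=t+h$.
Making both changes gives a point $x_{11}$ with $r_i(x_{11})=t+2h+O(h^2)$.

We copy this rectangle into the representation by four applications of Lemma~\ref{le:aux}.
First we obtain $z_{00}$ with $t_i^m(z_{00})=t$, leaving coordinate $j$ free.
Next we obtain $z_{10}$ and $z_{01}$ with $t_i^m=t+h$; here coordinate $j$, respectively $k$, is free, and the remaining ones are taken from $z_{00}$.
Finally we obtain $z_{11}$ with coordinate $i$ free, coordinate $j$ taken from $z_{10}$, and the remaining ones from $z_{01}$.
Then $t_i^m(z_{11})\to r_i(x_{11})$.
Lemma~\ref{le:rectangle} for $V^m$ and monotonicity yield, for all sufficiently large $m$,
\begin{equation}
\label{eq:doubling}
|g_i^m(t+\tfrac32h)-g_i^m(t)|~\le~132\,|g_i^m(t+h)-g_i^m(t)|.
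\end{equation}

Fix a short closed interval $J_i$ around $r_i(x_0)$.
Write $g_i^m=a_i^mG_i^m+b_i^m$, where $a_i^m>0$ and $G_i^m$ maps $J_i$ onto $[0,1]$.
By Helly's selection theorem, a subsequence of the $G_i^m$ converges pointwise on $J_i$.
The limit $G_i$ is non-decreasing and non-constant, and it satisfies \eqref{eq:doubling} whenever $t$ and $t+\frac32h$ lie in $J_i$.
If $G_i$ were constant on an interval, then \eqref{eq:doubling} would spread this in both directions to all of $J_i$.
So $G_i$ is strictly increasing.
Its jump at an interior point $c$ is at most $132\,(G_i(c-h/4)-G_i(c-5h/4))$, which tends to zero as $h\downarrow0$.
So $G_i$ is continuous in the interior of $J_i$, and the convergence is locally uniform there.

The polynomial $Q_{V^m}(a_1^my_1+b_1^m,\ldots,a_n^my_n+b_n^m)$ is admissible and vanishes at $G^m(r(x))$ for all $x\in A_m$.
Scale its coefficient vector to unit length, and pass to a convergent subsequence.
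The limit $Q$ is admissible, and $Q(G(r(x)))=0$ near $x_0$.
By Lemma~\ref{le:nonlinear} there is a ball $B'\subseteq B$ such that each $G_i$ is affine on $r_i(B')$.

\subsection{Removing the normalization}
By adjusting $a_i^m$ and $b_i^m$, we may assume that $G_i(t)=t$ on $r_i(B')$.
Then $Q$ vanishes on an open piece of the paraboloid $Q_V=0$, and hence is a constant multiple of $Q_V$.
So there are numbers $c_m$ such that, coefficient by coefficient,
\[ c_m\,Q_{V^m}(a_1^my_1+b_1^m,\ldots,a_n^my_n+b_n^m)~\to~Q_V(y). \]
Comparing the kernels of the quadratic parts gives $a_i^m/a_1^m\to1$.
We rescale the representations so that $a_1^m=1$.
Then $c_mQ_{V^m}(y+b^m)\to Q_V(y)$, and the derivative along $\mathbf 1$ gives $c_m\to1$.
Hence the Gram matrix of the $\nabla\lambda_i^m$ tends to that of the $\nabla\lambda_i$.
After applying isometries we have $V^m\to V$, and so $Q_{V^m}\to Q_V$.
The linear terms now show that the distance from $b^m$ to the line $\R\mathbf 1$ tends to zero, and then the constant terms show that $b^m\to0$.
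Thus $g_i^m(t)\to t$ on $r_i(B')$, which proves Lemma~\ref{le:local}.

\subsection{From small balls to compact sets}
By Lemma~\ref{le:local}, the shape of $V^m$ converges along the whole sequence.
Normalize the representations in any way that makes $V^m\to V$.
The additional similarities in the lemma then tend to the identity, and can be omitted.

Let $t$ lie in the open set $O_i=r_i(U\setminus\{v_i\})$.
Suppose that $g_i^m(t)\ge t+\eps$ along a subsequence.
Lemma~\ref{le:local} for a ball $B$ with $r_i(B)\subseteq(t,t+\eps)$ contradicts the monotonicity of $g_i^m$.
The case $g_i^m(t)\le t-\eps$ is symmetric.
Using monotonicity once more, we conclude that
\begin{equation}
\label{eq:conv}
g_i^m(t)\to t\qquad\mbox{locally uniformly on $O_i$.}
\end{equation}
If $v_i\in U$, then all small $t>0$ lie in $O_i$, and alternatives with $r_i(x)\le t$ satisfy $0\le r_i^m(x^m)\le g_i^m(t)$.
Altogether $r^m(x^m)-r(x)\to0$ uniformly for the alternatives in any compact subset of $U$.
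As $x^m=\pi_{V^m}(r^m(x^m))$, the same holds for $x^m-x$.
This proves Theorem~\ref{th:unique}.

\section{The rate of convergence}
\label{sec:rate}
In this section we prove Theorem~\ref{th:rate}.
We may assume that $U$ is bounded, and that $A$ is $m^{-1/(2d)}$-dense in $U$, as this event has probability tending to $1$.
Section~\ref{sec:unique} then applies uniformly to all representations.

We normalize a representation by a similarity that minimizes $\sum|\hat v_i-v_i|^2$.
The first-order condition for this minimum reads
\begin{equation}
\label{eq:orth}
\sum_i(\hat v_i-v_i)\cdot Y(\hat v_i)~=~0\qquad\mbox{for every infinitesimal similarity $Y$.}
\end{equation}
Put $\eta=\max_i|\hat v_i-v_i|$ and $u_i(t)=g_i(t)-t$, where $g_i$ is the interpolating function from Section~\ref{sec:unique}.
With $e_i=(\hat x-x)-(\hat v_i-v_i)$, every alternative satisfies
\begin{equation}
\label{eq:expand}
u_i(r_i(x))~=~2(x-v_i)\cdot e_i+|e_i|^2.
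\end{equation}
We already know that $e_i\to0$ uniformly on compact subsets of $U$, so the quadratic term can be absorbed.
Hence, on a compact subset of $U$ on which $d$ vectors $x-v_j$ with $j\in J$ are independent, we have for large $m$
\begin{equation}
\label{eq:locate}
|\hat x-x|~=~O\Bigl(\eta+\max_{j\in J}|u_j(r_j(x))|\Bigr).
\end{equation}

\subsection{Patches and good samples}
Fix a regular point $x_0\in U$ and a small $\theta>0$.
Let $I_i$ be the open interval with center $r_i(x_0)$ and radius $\theta/|\lambda_i(x_0)|$.
The \emph{patch} $W=\{x:r_i(x)\in I_i\mbox{ for all }i\}$ has diameter $O(\theta)$, and any $d$ of the $r_i$ are coordinates near its closure.
By \eqref{eq:id}, the numbers $s_i=\lambda_i(x_0)(r_i(x)-r_i(x_0))/\theta$ satisfy $\sum s_i=O(\theta)$ whenever $|x-x_0|=O(\theta)$.
Given $s_i\in(-1,1)$, we may choose $d-1$ further coordinates anywhere within $1/(4d)$ of $-s_i/d$, and the last one then also lies in $(-1,1)$.
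Hence $r_i(W)=I_i$, and there are $c_0,C_0>0$ with
\begin{equation}
\label{eq:measure}
\mu(W\cap\{r_i\in E\})\ge c_0|E|,\qquad \mu(W\cap\{r_i\in E,\ r_j\in F\})\le C_0|E||F|
\end{equation}
for $i\ne j$ and measurable $E\subseteq I_i$, $F\subseteq I_j$.
By \eqref{eq:expand} and \eqref{eq:locate} there is a constant $C_1$ such that, for large $m$, all $i$ and all $x\in A\cap W$ satisfy
\begin{equation}
\label{eq:repair}
|u_i(r_i(x))|~\le~C_1\max\Bigl\{\eta,\ \max_{j\ne i}|u_j(r_j(x))|\Bigr\}.
\end{equation}

Fix a small $\beta_0>0$, in particular with $6C_0\beta_0\le c_0$, and then a large $\Lambda\ge3C_1+2$.
Put
\[ \beta_k=\beta_02^{-k^2},\qquad h_k=\Lambda^{k+1}/m. \]
Let $k^*$ be the first $k\ge0$ with $h_k>\beta_{k+1}/(4n)$.
Then $k^*\to\infty$, $k^*=O(\sqrt{\log m})$, and $\beta_{k^*}\le e^{O(k^*)}/m$.
For $k<k^*$, cut each $I_i$ into \emph{$k$-bins} of equal length between $h_k/2$ and $h_k$.
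A family $\cal B$ of bins \emph{traps} a bin of voter $i$, if every $x\in A\cap W$ with $r_i(x)$ in this bin has $r_j(x)$ in a bin of $\cal B$ for some other voter $j$.
We call the sample \emph{good} if it has the following properties, where $l_0$ and $C_2$ are large constants.
\begin{itemize}
\item[(G1)] For $k<k^*$, every family of $k$-bins of total length at most $3\beta_k$ traps $k$-bins of total length at most $\beta_{k+1}/4$.
\item[(G2)] Let $l_0\le l\le\log m$.
Cut each $I_i$ into $\lceil m/l^2\rceil$ equal pieces, and color them arbitrarily with $l$ colors.
Classify the points $x\in W$ by the colors of $r_1(x),\ldots,r_n(x)$ and by their cell in the cubic grid of mesh $1/l$.
Then every union of classes with $\mu$-measure at least $1/l$ meets $A$.
\item[(G3)] For each $i$, at most $C_2m$ pairs of alternatives have $r_i$-values in $I_i$ that differ by at most $2/m$.
\end{itemize}

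\begin{lemma}
\label{le:good}
The sample is good with probability tending to $1$.
\end{lemma}
\proof
If $\cal B$ violates (G1), then it traps a family $\cal T$ of bins of a single voter $i$, with total length between $\beta_{k+1}/(4n)$ and $\beta_{k+1}/(2n)$.
Consider the points of $W$ with $r_i$ in $\cal T$ and with no other $r_j$ in $\cal B$.
This set misses $A$, and by \eqref{eq:measure} it has measure at least $c_0\beta_{k+1}/(8n)$.
The logarithm of the number of pairs $({\cal B},{\cal T})$ is
\[ O\Bigl(\frac{\beta_k}{h_k}\log\frac1{\beta_k}\Bigr)~=~O\bigl(4^k(k^2+1)\Lambda^{-k-1}\bigr)\cdot\beta_{k+1}m, \]
with constants independent of $\Lambda$.
For large $\Lambda$, the failure probability at level $k$ is therefore at most $\exp(-c_0\beta_{k+1}m/(16n))$.
Each of these bounds tends to zero, and $\beta_{k+1}m\ge\Lambda^{k+1}$ for $k<k^*$.
So their sum tends to zero.

In (G2) there are at most $l^{n\lceil m/l^2\rceil}\,2^{O(l^{d+n})}$ sets for a given $l$, and each misses $A$ with probability at most $e^{-m/l}$.
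The union bound applies.
The number of pairs in (G3) has mean and variance $O(m)$, as $r_i$ has bounded density on $I_i$.
\qed

\subsection{Large errors are rare}
Consider a good sample and a normalized representation.
Put $F_i(L)=\{t\in I_i:|u_i(t)|>L\}$ and $\beta(L)=\sum_i|F_i(L)|$.
Let $M$ be the least number with
\[ M\ge\Lambda/m,\qquad M\ge\eta,\qquad \beta(M)\le\beta_0. \]
Let $\tilde u_i$ agree with $u_i$ on $I_i$, except that it vanishes within distance $2\beta_{k^*}$ of the endpoints.
The next proof repeatedly corrects one voter by means of the others, in the manner of decoding an expander code~\cite{SiSp}.

\begin{lemma}
\label{le:tail}
We have $\beta(\Lambda^kM)\le\beta_k$ for $0\le k\le k^*$.
Furthermore $\|\tilde u_i\|_\infty\le e^{O(k^*)}M$ and $\|\tilde u_i\|_2=O(M)$.
\end{lemma}
\proof
Recall that $u_i(t)+t$ is increasing.
If $u_i>L+2h_k$ somewhere in a $k$-bin, then $u_i>L$ throughout the next bin.
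Likewise, if $u_i<-L-2h_k$ somewhere in a bin, then $u_i<-L$ throughout the previous one.
Hence if the bins contained in the sets $F_i(L)$ have total length $\ell$, then the bins meeting the sets $F_i(L+2h_k)$ have total length at most $2\ell+2nh_k$.

Suppose that $\beta(L)\le\beta_k$ for $L=\Lambda^kM$ and some $k<k^*$; note that $h_k\le L$.
The bins meeting the sets $F_i(3L)$ form a family $\cal B$ of total length at most $3\beta_k$.
By \eqref{eq:repair}, every bin contained in a set $F_i(3C_1L)$ is trapped by $\cal B$.
Now (G1) gives $\beta((3C_1+2)L)\le\beta_{k+1}/2+2nh_k\le\beta_{k+1}$.
This proves the first claim by induction.

Every point in the support of $\tilde u_i$ has points outside $F_i(\Lambda^{k^*}M)$ on both sides, within distance $2\beta_{k^*}$.
Monotonicity gives $|\tilde u_i|\le\Lambda^{k^*}M+2\beta_{k^*}\le e^{O(k^*)}M$.
Finally,
\[ \|\tilde u_i\|_2^2/M^2~\le~|I_i|+\sum_{k<k^*}\Lambda^{2k+2}\beta_k+e^{O(k^*)}\beta_{k^*}, \]
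and this is bounded since $\beta_k=\beta_02^{-k^2}$.
\qed

\subsection{Typical errors are small}

\begin{lemma}
\label{le:typical}
$M=O(1/m)$, uniformly over all good samples and all normalized representations.
\end{lemma}
\proof
Otherwise there is a sequence of good samples and representations with $m\to\infty$ and $mM\to\infty$.
We have $M\to0$ by \eqref{eq:conv}.
Put $b_i=(\hat v_i-v_i)/M$, so that $|b_i|\le1$, and define on $W$ the residual
\[ \rho(x)~=~\sum_i\lambda_i(x)\,\bigl(u_i(r_i(x))/M+2(x-v_i)\cdot b_i\bigr). \]

We first show that $\rho\to0$ in measure.
Fix $\eps>0$, then $T=\Lambda^k$, and then a large $l$.
A piece in (G2) receives a special color, if it lies in $F_i(TM)$ or if $u_i$ oscillates on it by more than $M/l$.
As $u_i$ has total variation $O(1)$, the special pieces have total length at most $\beta_k+O(l^3/(mM))=\beta_k+o(1)$.
The other $l-1$ colors record the value of $u_i/M$ up to $O(T/l)$.
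On a class without special color, $\rho$ then varies by $O(T/l)$, which is below $\eps/2$ for large $l$.
At an alternative in such a class, \eqref{eq:expand} and \eqref{eq:locate} give $\rho=\sum\lambda_i|e_i|^2/M=O(T^2M)=o(1)$.
So the classes without special color on which $|\rho|$ somewhere exceeds $\eps$ contain no alternative.
By (G2) and \eqref{eq:measure}, we get $\mu\{|\rho|>\eps\}\le1/l+O(\beta_k)+o(1)$.
As $k$ and $l$ can be arbitrarily large, $\rho\to0$ in measure.

Now replace $u_i/M$ by $w_i=\tilde u_i/M$ in the definition of $\rho$, which changes $\rho$ only on a set of measure $o(1)$.
By Lemma~\ref{le:tail}, the $w_i$ and $\rho$ are bounded in $L^2$.
Hence $\rho\to0$ in $L^1(W)$.
Along a subsequence, $b_i\to b_i^*$, and $w_i\to w_i^*$ weakly in $L^2(I_i)$.
These limits satisfy \eqref{eq:linear} almost everywhere on $W$.

Given $t_0\in I_i$, choose a smooth function $\chi\ge0$ with compact support in $W$ that is positive at some point with $r_i=t_0$.
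For a function $f$ on $W$, let $\langle f\rangle$ be the density of the image of the measure $\chi f\,dx$ under $r_i$.
For $j\ne i$ the pair $(r_i,r_j)$ is part of a coordinate system.
Therefore
\begin{equation}
\label{eq:average}
\langle\lambda_i\rangle\,w_i~=~\langle\rho\rangle-\sum_{j\ne i}\int\Phi_j(\,\cdot\,,s)\,w_j(s)\,ds-2\sum_j\langle\lambda_j\,(x-v_j)\rangle\cdot b_j
\end{equation}
with smooth, compactly supported kernels $\Phi_j$.
The function $\langle\lambda_i\rangle$ is smooth and non-zero near $t_0$.
Formula \eqref{eq:average} also holds for the limits, with $\rho=0$, and shows that each $w_i^*$ agrees almost everywhere with a smooth function.
By Lemma~\ref{le:linear}, $b_i^*=Y(v_i)$ for an infinitesimal similarity $Y$.
Passing to the limit in \eqref{eq:orth}, divided by $M$, gives $\sum|b_i^*|^2=0$.
Lemma~\ref{le:linear}, applied at every point of $W$, now gives $w_i^*=0$.

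Return to \eqref{eq:average} along the sequence.
The first term on the right tends to zero in $L^1$, and the others tend to zero pointwise.
Hence $w_i\to0$ in measure on $I_i$, and so $\beta(M/2)\to0$.
As also $\eta/M\to0$ and $mM\to\infty$, the number $M/2$ eventually meets all three conditions in the definition of $M$.
This contradicts minimality.
\qed

\subsection{The upper and lower bounds}
Lemmas~\ref{le:tail} and~\ref{le:typical} give
\[ \eta=O(1/m),\qquad \|\tilde u_i\|_2=O(1/m),\qquad \|\tilde u_i\|_\infty\le e^{O(\sqrt{\log m})}/m. \]
Let $S_i$ be the set of all alternatives, inside or outside $W$, whose $r_i$-value lies in the middle half of $I_i$.
Let $N(t)$ count the $x\in S_i$ with $|r_i(x)-t|\le1/m$.
Then $\|N\|_2=O(1)$ by (G3).
Monotonicity gives $|u_i(t)|\le1/m+m\int_{|s-t|\le1/m}|u_i(s)|\,ds$, and therefore
\begin{equation}
\label{eq:sum}
\sum_{x\in S_i}|u_i(r_i(x))|~\le~1+m\,\|\tilde u_i\|_2\,\|N\|_2~=~O(1).
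\end{equation}

Now let $y\in K$, and choose $d$ voters $i$ for which the vectors $y-v_i$ are independent.
For each of them, the sphere around $v_i$ through $y$ contains a regular point of $U$.
In a patch around that point, $r_i(y)$ is the center of $I_i$.
So for the alternatives in a neighborhood of $y$, each term on the right of \eqref{eq:locate} is covered by \eqref{eq:sum} and by the uniform bound.
Finitely many such neighborhoods cover $K$, and we apply Lemma~\ref{le:good} to the finitely many patches involved.
Our normalization does not depend on the patch.
This proves part~(a).

In part (b), $V$ may be any spanning electorate.
For $a>0$, count the pairs of distinct alternatives $x\in K$ and $y$ whose distances from some voter differ by at most $3a/m$.
This number has mean $O(am)$ and variance $O(m)$.
So for small $a$, with probability tending to $1$, at least $\mu(K)m/2$ alternatives in $K$ occur in no such pair.
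Shift each of them by a vector of length $a/m$, and keep all other points fixed.
The result is again a representation.
If a similarity $\psi$ moves every voter by at most $c/m$, then it moves the points near $K$ by $O(c/m)$.
For small $c$, every shifted alternative thus keeps an error of at least $a/(2m)$.
Hence $\mathrm{err}(\psi)\ge\min\{c,\,a\mu(K)/4\}/m$ for every $\psi$, and Theorem~\ref{th:rate} is proved.

\section{Conclusions}
\label{sec:conclusion}
In dimension $d\ge2$, a finite electorate reveals the underlying geometry exactly if it does not lie in a hyperplane, and then $m$ random alternatives are located with average error of order $1/m$.
The same rigidity rules out a monadic second-order description of the Euclidean domain.

Our proofs use compactness, and they give no explicit values for the constants $\delta$ and $C$.
It would be useful to know how these constants deteriorate as the voters approach a hyperplane or as the set $U$ shrinks.
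We have not determined whether the factor $e^{C\sqrt{\log m}}$ in the maximum error is necessary.
Finally, the theorems concern exact rankings and do not provide an algorithm.
Efficient recovery from $d+1$ rankings, and its behavior under noise, remain open here.

\begin{thebibliography}{99}

\bibitem{Ar}
{\sc E. Arias-Castro} (2017).
Some theory for ordinal embedding.
\emph{Bernoulli 23}, 1663--1693.

\bibitem{ABK}
{\sc E. Arias-Castro, C. Berenfeld, and D. Kane} (2023).
Theoretical foundations of ordinal multidimensional scaling, including internal and external unfolding.
arXiv:2310.00211.

\bibitem{BaHa}
{\sc M.A. Ballester and G. Haeringer} (2011).
A characterization of the single-peaked domain.
\emph{Social Choice and Welfare 36}, 305--322.

\bibitem{BeHa}
{\sc J.F. Bennett and W.L. Hays} (1960).
Multidimensional unfolding: determining the dimensionality of ranked preference data.
\emph{Psychometrika 25}, 27--43.

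\bibitem{BoLa}
{\sc A. Bogomolnaia and J.F. Laslier} (2007).
Euclidean preferences.
\emph{Journal of Mathematical Economics 43}, 87--98.

\bibitem{BCW}
{\sc R. Bredereck, J. Chen, and G.J. Woeginger} (2013).
A characterization of the single-crossing domain.
\emph{Social Choice and Welfare 41}, 989--998.

\bibitem{BuCh}
{\sc L. Bulteau and J. Chen} (2022).
2-dimensional Euclidean preferences.
arXiv:2205.14687.

\bibitem{BGH}
{\sc F.M.T.A. Busing, P.J.F. Groenen, and W.J. Heiser} (2005).
Avoiding degeneracy in multidimensional unfolding by penalizing on the coefficient of variation.
\emph{Psychometrika 70}, 71--98.

\bibitem{CPW}
{\sc J. Chen, K.R. Pruhs, and G.J. Woeginger} (2017).
The one-dimensional Euclidean domain: finitely many obstructions are not enough.
\emph{Social Choice and Welfare 48}, 409--432. arXiv:1506.03838.

\bibitem{CoAr}
{\sc E. Coda and E. Arias-Castro} (2026).
Theoretical foundations of ordinal spherical multidimensional scaling.
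arXiv:2609.07852.

\bibitem{Co}
{\sc C.H. Coombs} (1950).
Psychological scaling without a unit of measurement.
\emph{Psychological Review 57}, 145--158.

\bibitem{DuJe}
{\sc J.-P. Dufour and P. Jean} (1985).
Rigidity of webs and families of hypersurfaces.
In \emph{Singularities and Dynamical Systems}, North-Holland, 271--283.

\bibitem{Ho}
{\sc H. Hotelling} (1929).
Stability in competition.
\emph{Economic Journal 39}, 41--57.

\bibitem{KlLu}
{\sc M. Kleindessner and U. von Luxburg} (2014).
Uniqueness of ordinal embedding.
In \emph{Proceedings of the 27th Conference on Learning Theory (COLT'2014)}, 40--67.

\bibitem{Ma}
{\sc J.A. Makowsky} (2004).
Algorithmic uses of the Feferman--Vaught theorem.
\emph{Annals of Pure and Applied Logic 126}, 159--213.

\bibitem{MNW}
{\sc D. Mayhew, M. Newman, and G. Whittle} (2018).
Yes, the `missing axiom' of matroid theory is lost forever.
\emph{Transactions of the American Mathematical Society 370}, 5907--5929.

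\bibitem{Pe}
{\sc D. Peters} (2017).
Recognising multidimensional Euclidean preferences.
In \emph{Proceedings of the 31st AAAI Conference on Artificial Intelligence (AAAI'2017)}, 642--648.

\bibitem{Sh}
{\sc R.N. Shepard} (1966).
Metric structures in ordinal data.
\emph{Journal of Mathematical Psychology 3}, 287--315.

\bibitem{SiSp}
{\sc M. Sipser and D.A. Spielman} (1996).
Expander codes.
\emph{IEEE Transactions on Information Theory 42}, 1710--1722.

\end{thebibliography}
\end{document}
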